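\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\title{Hyperbolic branching Brownian motion: \\ a short proof of the dimension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The empirical measure of branching Brownian motion in the hyperbolic plane, with branching rate $\beta$, has a random limit $\mu_\infty$ on the boundary circle. Geldbach \cite{G} proved that $\dim\mu_\infty=(2\beta)\wedge 1$. We give a short, self-contained proof. The upper bound is a first moment computation, and the lower bound follows from one moment of order slightly larger than $1$, with no truncation of the process. The same two estimates recover Geldbach's regularity results with a better H\"older exponent. They also show that $\mu_\infty$ is singular at $\beta=1/2$, which answers one of his questions.
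\end{abstract}

\section{Introduction}

A Brownian particle in the hyperbolic plane escapes to a point of the boundary circle, and seen from the starting point this limit is uniformly distributed. If the particle also branches, the population as a whole leaves a random probability measure $\mu_\infty$ on the circle. This measure is uniform on average, but a single realisation can be singular. At time $t$ there are about $e^{\beta t}$ particles, where $\beta$ is the branching rate, and most of them are at Euclidean distance roughly $e^{-t/2}$ from the circle. This suggests that $\mu_\infty$ has dimension $(2\beta)\wedge1$. Our aim is to prove this as directly as possible.

Lalley and Sellke \cite{LS} found the dimension of the set $\Lambda$ of all boundary accumulation points of hyperbolic branching Brownian motion (BBM). Limits of empirical measures were constructed for branching Markov chains by Candellero and Hutchcroft \cite{CH} and by Kaimanovich and Woess \cite{KW}, and for hyperbolic BBM by Woess \cite{W}, who asked for the dimension of $\mu_\infty$.

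The answer is due to Geldbach \cite{G}, whose proof is the only earlier one we know. He restricts the process to particles whose paths stay in a space-time tube from some time $K$ on. He then bounds the diameter of their limit set, builds a limit measure from them for each $K$, and shows that these measures exhaust $\mu_\infty$. For the lower bound he estimates all integer moments of the truncated measures with the many-to-few lemma \cite{HR} and applies Kolmogorov's continuity criterion. A restriction to a tube is also the main tool in recent work on the entropy of branching random walks on groups \cite{BKKS}. The proof below needs none of these steps.

\subsection{The model}

Hyperbolic Brownian motion $(Z_t)_{t\ge0}$ is the diffusion on the unit disk $\DD$ with generator $\frac18(1-|z|^2)^2\Delta$. It starts at $0$ unless a subscript indicates otherwise. It is a time change of planar Brownian motion run until it leaves $\DD$. Hence it converges to a point $Z_\infty\in\partial\DD$, whose law under $\PP_z$ is the harmonic measure
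\[
 \omega_z(A)=\int_A \Pi(z,\xi)\,d\xi,\qquad \Pi(z,\xi)=\frac{1-|z|^2}{|\xi-z|^2}.
\]
Here $d\xi$ is Lebesgue measure on $\partial\DD$, normalised to have mass one, and we write $|A|=\omega_0(A)$. By the Markov property, $\omega_{Z_t}(A)$ is a martingale.

For each $\xi\in\partial\DD$, the map $f_\xi(z)=i\frac{\xi+z}{\xi-z}$ is an isometry onto the upper half plane $\HH$ that sends $0$ to $i$. So $f_\xi(Z_t)$ has the law of hyperbolic Brownian motion $X_t+iY_t$ in $\HH$ started from $i$. This process has generator $\frac12y^2\Delta$, and therefore
\[
 Y_t=\exp(B_t-t/2)
\]
for a standard Brownian motion $B$. When started from $x+iy$, it converges to a point $X_\infty\in\RR$ such that $(X_\infty-x)/y$ is standard Cauchy. Since $\Pi(z,\xi)=\operatorname{Im}f_\xi(z)$, we have
\begin{equation}\label{eq:poisson}
 \Pi(Z_t,\xi)\overset{d}{=}\exp(B_t-t/2)\qquad\text{for every }\xi\in\partial\DD.
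\end{equation}

Hyperbolic BBM starts from one particle at $0$. Each particle follows a hyperbolic Brownian motion and is replaced at rate $\beta>0$ by two children, which continue independently from its position. Let $\cN(t)$ be the population at time $t$ and let $(\cF_t)_{t\ge0}$ be the natural filtration. For $u\in\cN(t)$ and $r\le t$, let $Z_u(r)$ be the position at time $r$ of $u$ or of its ancestor. For measurable $F\ge0$, the many-to-one formula reads
\begin{equation}\label{eq:mto}
 \EE_z\Big[\sum_{u\in\cN(t)}F\big((Z_u(r))_{r\le t}\big)\Big]=e^{\beta t}\,\EE_z\big[F\big((Z_r)_{r\le t}\big)\big].
\end{equation}
The population size is a Yule process, so $e^{-\beta t}\#\cN(t)$ converges almost surely and in $L^1$ to a limit $W$ with $0<W<\infty$, see \cite[Section 2]{W}.

\subsection{Results}

Let $\mu_\infty$ be the almost sure weak limit on $\overline\DD$ of
\[
 \mu_t=\frac1{\#\cN(t)}\sum_{u\in\cN(t)}\delta_{Z_u(t)}.
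\]
We recall in Proposition \ref{prop:limit} why it exists. Its Hausdorff dimension $\dim\mu_\infty$ is the infimum of $\dim A$ over Borel sets $A\subseteq\partial\DD$ with $\mu_\infty(A)=1$.

\begin{thm}[{Geldbach \cite[Theorem 1.1]{G}}]\label{thm:1}
For every $\beta>0$, almost surely,
\[
 \dim\mu_\infty=(2\beta)\wedge1.
\]
\end{thm}

Our proof shows moreover that $\mu_\infty$ vanishes on all Borel sets of smaller dimension. For comparison, by \cite{LS} the dimension of $\Lambda$ is almost surely $\delta=\frac12(1-\sqrt{1-8\beta})$ if $\beta\le1/8$, and $1$ otherwise. As $\delta(1-\delta)=2\beta$, it follows that $\dim\mu_\infty<\dim\Lambda$ for all $\beta<1/2$.

The estimates behind Theorem \ref{thm:1} also give the following.

\begin{thm}\label{thm:2}
For every $\beta>0$, almost surely:
\begin{enumerate}[label=(\roman*)]
 \item $\mu_\infty$ has no atoms.
 \item The distribution function of $\mu_\infty$ is $\gamma$-H\"older continuous for all $0<\gamma<(1/2)\wedge(\beta/2)$.
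 \item If $\beta>1/2$, then $\mu_\infty$ has a Lebesgue density, which lies in $L^p$ for all $p\in(1,2]$ with $p<2\beta$.
 \item If $\beta\le1/2$, then $\mu_\infty$ is carried by a set of zero $2\beta$-dimensional Hausdorff measure. In particular, it is singular with respect to Lebesgue measure.
\end{enumerate}
\end{thm}

Parts (i)--(iii) contain \cite[Theorem 1.2]{G}, where the bound on $\gamma$ is $(1/2)\wedge(\beta/6)$. The case $\beta=1/2$ of (iv) answers \cite[Question 5.1]{G}.

The main idea is to use a moment of order $p$ close to $1$. Second and higher moments give too much weight to rare paths, which is why they have to be combined with a truncation. In the $p$-th moment, a branching event at time $t$ is discounted by $e^{-(p-1)\beta t}$, while the Poisson kernel contributes $e^{p(p-1)t/2}$. As $p\downarrow1$, the ratio of these two rates tends to the sharp value $2\beta$.

Section \ref{sec:single} contains two estimates for one Brownian particle. In Section \ref{sec:upper} we compute the conditional mean of the limit measure and deduce the upper bound in Theorem \ref{thm:1}, together with Theorem \ref{thm:2} (iv). In Section \ref{sec:moments} we bound the $p$-th moment and read off the remaining statements. Section \ref{sec:open} lists two questions.

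\section{A single particle}\label{sec:single}

The first estimate will give the upper bound. Put
\[
 \eps_n=n^2e^{-n/2-\sqrt n},\qquad n\ge1.
\]

\begin{lem}\label{lem:close}
Almost surely, $|X_\infty-X_n|\le\eps_n$ for infinitely many integers $n$.
\end{lem}

\begin{proof}
By the Markov property, $(X_\infty-X_n)/Y_n$ is standard Cauchy, so its modulus exceeds $n^2$ with probability at most $n^{-2}$. By the Borel--Cantelli lemma, $|X_\infty-X_n|\le n^2e^{B_n-n/2}$ for all large $n$. By the law of the iterated logarithm, $B_n\le-\sqrt n$ infinitely often.
\end{proof}

The second estimate will give the lower bound.

\begin{lem}\label{lem:harm}
For every arc $I\subseteq\partial\DD$ and all $p>1$, $s\in(0,1]$ and $t\ge0$,
\[
 \EE\big[\omega_{Z_t}(I)^p\big]\le|I|^{1+(p-1)s}\,e^{sp(p-1)t/2}.
\]
\end{lem}

\begin{proof}
Jensen's inequality and \eqref{eq:poisson} give
\[
 \EE\big[\omega_{Z_t}(I)^p\big]\le|I|^{p-1}\int_I\EE\big[\Pi(Z_t,\xi)^p\big]\,d\xi=|I|^p\,e^{p(p-1)t/2}.
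\]
Since $\omega_{Z_t}(I)\le1$, we also have $\EE[\omega_{Z_t}(I)^p]\le\EE[\omega_{Z_t}(I)]=|I|$. Take the geometric mean of these two bounds with weights $s$ and $1-s$.
\end{proof}

\section{From a single particle to the empirical measure}\label{sec:upper}

It is convenient to normalise by the expected population size, so we set
\[
 M_t=e^{-\beta t}\sum_{u\in\cN(t)}\delta_{Z_u(t)}.
\]
The next proposition is the known construction of $\mu_\infty$ by harmonic functions \cite{CH,KW,W}. We include the proof for completeness.

\begin{prop}\label{prop:limit}
Almost surely, $M_t$ converges weakly on $\overline\DD$ to a measure $M$ of mass $W$ carried by $\partial\DD$. Hence $\mu_t$ converges to $\mu_\infty=M/W$. For every $t\ge0$ and every Borel set $A\subseteq\partial\DD$,
\begin{equation}\label{eq:mean}
 \EE[M(A)\mid\cF_t]=e^{-\beta t}\sum_{u\in\cN(t)}\omega_{Z_u(t)}(A).
\end{equation}
This remains true for a random set $A$ whose indicator is $\cF_t\otimes\mathcal B(\partial\DD)$-measurable.
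\end{prop}

\begin{proof}
Let $g\in C(\partial\DD)$ and let $h\in C(\overline\DD)$ be its harmonic extension, so that $h(z)=\int g\,d\omega_z$ in $\DD$. By \eqref{eq:mto} and the branching property, $\int h\,dM_t$ is a martingale. Its modulus is at most $\|g\|_\infty e^{-\beta t}\#\cN(t)$, so it converges almost surely and in $L^1$. Likewise, since $1-|z|^2$ is superharmonic, $\int(1-|z|^2)\,dM_t$ is a non-negative supermartingale. Its mean $\EE[1-|Z_t|^2]$ tends to $0$, so it tends to $0$ almost surely.

Thus every weak limit point of $(M_t)$ is carried by $\partial\DD$, and all limit points agree on a countable dense set of functions $g$. By compactness, $M_t$ converges to a measure $M$. Convergence in $L^1$ gives $\EE[\int g\,dM\mid\cF_t]=\int h\,dM_t$, and both forms of \eqref{eq:mean} follow by the monotone class theorem.
\end{proof}

Since $0<W<\infty$, we may work with $M$ in place of $\mu_\infty$. For the upper bound we attach one interval to each particle, as in \cite{LS,G}. Our intervals have deterministic lengths, and they only need to catch almost every point infinitely often. We write $\cH^\alpha$ for $\alpha$-dimensional Hausdorff measure.

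\begin{cor}\label{cor:upper}
Let $\beta\le1/2$. Almost surely, $\mu_\infty$ is carried by a Borel set $A$ with $\cH^{2\beta}(A)=0$. In particular, $\dim\mu_\infty\le2\beta$.
\end{cor}

\begin{proof}
We transport the process and all measures to $\HH$ by $f_1$. This is harmless because $f_1^{-1}:\RR\to\partial\DD$ is Lipschitz. Let $X_u(n)$ be the horizontal coordinate of $u$ at time $n$, and put
\[
 A_n=\bigcup_{u\in\cN(n)}[X_u(n)-\eps_n,\,X_u(n)+\eps_n],\qquad A=\bigcap_{k\ge1}\bigcup_{n\ge k}A_n.
\]
Almost surely $\#\cN(n)=O(e^{\beta n})$, while $e^{\beta n}\eps_n^{2\beta}=n^{4\beta}e^{-2\beta\sqrt n}$ is summable. So $\sum_n\#\cN(n)\,\eps_n^{2\beta}<\infty$, which gives $\cH^{2\beta}(A)=0$.

For $k\le m$, let $G$ be the complement of $A_k\cup\dots\cup A_m$ in the boundary. This set is determined at time $m$. For each $u\in\cN(m)$, it avoids the intervals attached to the ancestors of $u$ at times $k,\dots,m$. Hence \eqref{eq:mean} at time $m$, followed by \eqref{eq:mto} and the Markov property, gives
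\begin{align*}
 \EE[M(G)]&\le\EE\Big[e^{-\beta m}\sum_{u\in\cN(m)}\omega_{Z_u(m)}\big(\{x:|x-X_u(n)|>\eps_n\text{ for all }k\le n\le m\}\big)\Big]\\
 &=\PP\big(|X_\infty-X_n|>\eps_n\text{ for all }k\le n\le m\big).
\end{align*}
By Lemma \ref{lem:close} this tends to $0$ as $m\to\infty$. So almost surely $\bigcup_{n\ge k}A_n$ carries $M$ for every $k$, and then so does $A$.
\end{proof}

This proves Theorem \ref{thm:2} (iv) and the upper bound in Theorem \ref{thm:1}, which is trivial for $\beta>1/2$.

\section{Fractional moments and regularity of $\mu_\infty$}\label{sec:moments}

The following inequality replaces the many-to-few lemma. For $p=2$ it is the upper bound in the usual many-to-two formula. The device of expanding a square and then using the subadditivity of $x\mapsto x^{p/2}$ is taken from the work of Kahane and Peyri\`ere on multiplicative cascades \cite{KP}.

\begin{lem}[fractional many-to-two]\label{lem:frac}
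For every $p\in(1,2]$ and every arc $I\subseteq\partial\DD$,
\[
 \EE[M(I)^p]\le2\beta\int_0^\infty e^{-(p-1)\beta r}\,\EE\big[\omega_{Z_r}(I)^p\big]\,dr.
\]
\end{lem}

\begin{proof}
Put $h(z)=\omega_z(I)$ and $H_t=e^{-\beta t}\sum_{u\in\cN(t)}h(Z_u(t))$. By \eqref{eq:mean} and martingale convergence, $H_t\to M(I)$ almost surely.

Fix $t$. Let $T_1<T_2<\dots$ be the branching times of the whole process and let $z_1,z_2,\dots$ be the corresponding positions. If $T_j\le t$, let $H_j'$ and $H_j''$ be the contributions to $H_t$ of the two subtrees born at time $T_j$. Two distinct particles of $\cN(t)$ separate at exactly one branching event, so
\[
 H_t^2=e^{-2\beta t}\sum_{u\in\cN(t)}h(Z_u(t))^2+2\sum_{j:\,T_j\le t}H_j'H_j''.
\]
Raise this to the power $p/2\le1$. By subadditivity and $h\le1$,
\begin{equation}\label{eq:subadd}
 H_t^p\le e^{-p\beta t}\#\cN(t)+2\sum_{j:\,T_j\le t}(H_j'H_j'')^{p/2}.
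\end{equation}
Given $\cF_{T_j}$, on the event $\{T_j\le t\}$, the variables $H_j'$ and $H_j''$ are independent. Each has mean $e^{-\beta T_j}h(z_j)$, by \eqref{eq:mto} and the martingale property of $h(Z_r)$. Jensen's inequality therefore gives
\[
 \EE\big[(H_j'H_j'')^{p/2}\bigm|\cF_{T_j}\big]\le e^{-p\beta T_j}h(z_j)^p.
\]
Every particle branches at rate $\beta$, so by \eqref{eq:mto} again,
\begin{align*}
 \EE\Big[\sum_{j\ge1}e^{-p\beta T_j}h(z_j)^p\Big]
 &=\beta\int_0^\infty e^{-p\beta r}\,\EE\Big[\sum_{u\in\cN(r)}h(Z_u(r))^p\Big]dr\\
 &=\beta\int_0^\infty e^{-(p-1)\beta r}\,\EE[h(Z_r)^p]\,dr.
\end{align*}
The first term on the right of \eqref{eq:subadd} has mean $e^{-(p-1)\beta t}$, which tends to $0$. Take expectations in \eqref{eq:subadd} and apply Fatou's lemma as $t\to\infty$.
\end{proof}

Let $\cD_n$ be the partition of $\partial\DD$ into $2^n$ half-open dyadic arcs of length $2^{-n}$, and let $\cD=\bigcup_{n\ge0}\cD_n$.

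\begin{prop}\label{prop:moment}
Let $p\in(1,2]$ and $s\in(0,1]$ satisfy $ps<2\beta$. There is $C<\infty$ such that for every arc $I$,
\begin{equation}\label{eq:moment}
 \EE[M(I)^p]\le C\,|I|^{1+(p-1)s}.
\end{equation}
Consequently, for every $\alpha<s$, almost surely
\begin{equation}\label{eq:S}
 S_{p,\alpha}:=\sum_{I\in\cD}\frac{M(I)^p}{|I|^{(p-1)\alpha}}<\infty.
\end{equation}
\end{prop}

\begin{proof}
Inserting Lemma \ref{lem:harm} into Lemma \ref{lem:frac} gives \eqref{eq:moment} with
\[
 C=2\beta\int_0^\infty e^{-(p-1)(\beta-ps/2)r}\,dr<\infty.
\]
Summing over the arcs of each $\cD_n$, we get $\EE[S_{p,\alpha}]\le C\sum_{n\ge0}2^{-n(p-1)(s-\alpha)}<\infty$.
\end{proof}

Taking $p$ close to $1$ finishes the proof of Theorem \ref{thm:1}.

\begin{cor}\label{cor:lower}
Almost surely, $\mu_\infty(A)=0$ for every Borel set $A$ with $\dim A<(2\beta)\wedge1$. In particular, $\dim\mu_\infty\ge(2\beta)\wedge1$.
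\end{cor}

\begin{proof}
Fix $0<\alpha<s<(2\beta)\wedge1$ and choose $p\in(1,2]$ with $ps<2\beta$. We work on the almost sure event \eqref{eq:S}. If $\dim A<\alpha$, then $A$ can be covered by distinct dyadic arcs $I_j$ with $\sum_j|I_j|^\alpha$ arbitrarily small. By H\"older's inequality,
\[
 M(A)\le\sum_jM(I_j)\le S_{p,\alpha}^{1/p}\Big(\sum_j|I_j|^\alpha\Big)^{1-1/p}.
\]
Hence $M(A)=0$. Now let $\alpha\uparrow(2\beta)\wedge1$ along a sequence.
\end{proof}

Taking $p=2$ gives Theorem \ref{thm:2} (i) and (ii).

\begin{cor}\label{cor:holder}
Almost surely, for every $0<\gamma<(1\wedge\beta)/2$ there is $L<\infty$ such that $\mu_\infty(J)\le L|J|^\gamma$ for all arcs $J$. In particular, $\mu_\infty$ has no atoms.
\end{cor}

\begin{proof}
It suffices to treat rational $\gamma$. Apply \eqref{eq:S} with $p=2$ and $\alpha=2\gamma<s<1\wedge\beta$. Each term is at most the whole sum, so $M(I)\le S_{2,2\gamma}^{1/2}|I|^\gamma$ for all $I\in\cD$. Every point lies in arbitrarily short dyadic arcs, and every arc $J$ of positive length is covered by at most two dyadic arcs of length at most $2|J|$. The claims follow.
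\end{proof}

Taking $s=1$ gives Theorem \ref{thm:2} (iii). As in \cite{G}, we approximate the density by step functions.

\begin{cor}\label{cor:density}
Let $p\in(1,2]$ with $p<2\beta$. Almost surely, $\mu_\infty$ has a density in $L^p(\partial\DD)$.
\end{cor}

\begin{proof}
Let $\rho_n$ be the function equal to $M(I)/|I|$ on each $I\in\cD_n$. By \eqref{eq:moment} with $s=1$,
\[
 \EE\big[\|\rho_n\|_p^p\big]=\sum_{I\in\cD_n}|I|^{1-p}\,\EE[M(I)^p]\le C.
\]
By Fatou's lemma, $\liminf_n\|\rho_n\|_p<\infty$ almost surely. On this event a subsequence converges weakly in $L^p$ to some $\rho$. For continuous $g$ we also have $\int g\rho_n\,d\xi\to\int g\,dM$, by uniform continuity. Hence $M(d\xi)=\rho(\xi)\,d\xi$.
\end{proof}

The condition $p<2\beta$ has a classical meaning. The conditional mean \eqref{eq:mean} has density $e^{-\beta t}\sum_u\Pi(Z_u(t),\xi)$. For fixed $\xi$, this is the additive martingale with parameter $1$ of a BBM on $\RR$ (compare \cite[Question 5.2]{G}), and $p<2\beta$ is the known condition for that martingale to be bounded in $L^p$, see Neveu \cite{N} and Biggins \cite{B}.

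\section{Open questions}\label{sec:open}

\begin{quest}
What is the optimal exponent in Theorem \ref{thm:2} (ii)? The value $1\wedge2\beta$ is proposed in \cite{G}. However, the fastest particles escape at speed $\frac12+\sqrt{2\beta}$ \cite{W}, and such a particle at time $t$ should put mass of order $e^{-\beta t}$ on an arc of length about $e^{-(1/2+\sqrt{2\beta})t}$. This heuristic points to the value $1\wedge\frac{2\beta}{1+2\sqrt{2\beta}}$ instead. We do not prove this here.
\end{quest}

\begin{quest}
Can the same argument determine $\dim\mu_\infty$ for branching random walks on hyperbolic groups, a problem raised in \cite{CH} and \cite[Question 5.4]{G}? The proof of Lemma \ref{lem:frac} uses no geometry, so the main task is to find analogues of the two lemmas of Section \ref{sec:single}. In view of \cite{BKKS}, we expect the transition to occur when the exponential growth rate of the population equals the asymptotic entropy of the underlying walk.
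\end{quest}

\end{document}
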